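\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tow}{\mathrm{tow}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oo}{\mathtt{o}}
\newcommand{\lu}{\lambda\ast.}
\newcommand{\bx}[1]{\langle #1\rangle}
\newcommand{\two}{\overline{2}}
\newcommand{\Let}[3]{\mathbf{let}\ #1=#2\ \mathbf{in}\ #3}

\title{Almost Every Simply Typed $\lambda$-Term Has a\\ Non-Elementary $\beta$-Reduction Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asada, Kobayashi, Sin'ya and Tsukada proved an elementary lower bound on the longest $\beta$-reduction sequence of a typical simply typed $\lambda$-term. They assumed that the order, the arity and the number of variables are bounded by constants. We remove all three assumptions: in the natural (de Bruijn) size, almost every closed typable term of size $n$ has a reduction sequence whose length is a tower of exponentials of height $\Omega(\log n)$. The same holds in their size measure when only the number of variables is bounded.

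In the latter setting we show that the height is exactly $\Theta(\log n)$ if the language has a constant of every type, such as divergence. The reason is that a typical term splits into independently typed pieces of logarithmic size. It follows, in that setting and with no bound on types, that all but an exponentially small (in $h$) fraction of the inputs of higher-order model checking collapse to a term of size less than $h$, and that ML type inference takes polynomial time on average.
\end{abstract}

\section{Introduction}\label{sec:intro}

A short simply typed $\lambda$-term can take an enormous number of steps to normalize. Let $\beta(t)$ be the length of the longest $\beta$-reduction sequence of $t$. Put $\exp_0(x)=x$, $\exp_{k+1}(x)=2^{\exp_k(x)}$ and $\tow(h)=\exp_{\lfloor h\rfloor}(1)$. With $\two=\lambda f.\lambda x.f(fx)$ and $I=\lambda x.x$, the term
\[
E_h=\underbrace{\two\,\two\cdots\two}_{h}\;I\;I
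\]
has size $O(h)$ and satisfies $\beta(E_h)\ge\tow(h)$. For terms of a fixed order $k$ and size $n$, Beckmann~\cite{Beckmann} showed that the worst case is $\exp_k(\Theta(n))$.

Asada, Kobayashi, Sin'ya and Tsukada~\cite{AKST} asked whether such behaviour is exceptional or typical. They proved that almost every term satisfies $\beta(t)\ge\exp_{k-1}(n^p)$ for some $p>0$, provided that the order, the arity and the number of variables are bounded by constants. Here $k$ is the smaller of the first two bounds. These bounds make the set of terms a regular tree language, and their proof depends on that. They left three questions open: what happens under other assumptions, whether the estimate is optimal, and what can be said about the decision problems that motivated their work. Without the bounds, no simple recursive description of the typable terms is known, and finding their asymptotic number is itself an open problem~\cite{GL,BGLZ,BGT}.

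In this paper we remove all three bounds. Let $\Lambda_n$ be the set of all closed simply typable terms of size $n$, in the natural size of Bendkowski et al.~\cite{BGLZ}, where a variable costs its de Bruijn index plus one. We prove that, for some $c>0$,
\[
\lim_{n\to\infty}\frac{\#\{t\in\Lambda_n\mid \beta(t)\ge\tow(c\log n)\}}{\#\Lambda_n}=1.
\]
The same holds in the size measure of~\cite{AKST} if the number of variables is bounded and the types are not. In that model we also prove the matching upper bound $\tow(C\log n)$, assuming that the language has a constant $\bot$ of every type. Divergence in the $\lambda Y$-calculus and a raised exception in ML are such constants.

The proofs need no grammar. They compare sets of terms by injections that preserve typability. We first show that the number of typable terms grows by at most a constant factor from one size to the next. This gives an infinite monkey theorem: a typical term of size $n$ contains \emph{every} closed typable term of size at most $c\log n$. For the upper bound we show that a typical term falls apart into independently typed pieces of size $O(\log n)$, which we call kernels.

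The long-term aim stated in~\cite{AKST} is to find out how many inputs of higher-order model checking~\cite{Ong} suffer from its worst-case complexity. Kernels answer this for the uniform distribution in the last model above. A term is $\beta$-equal to its outermost kernel, and that kernel has size at least $h$ with probability exponentially small in $h$, however large the term is. So the long reduction sequences are almost always present, but they lie in dead code. It was also suggested in~\cite{AKST} that a quantitative analysis might explain why ML type inference is fast although it is DEXPTIME-complete~\cite{Mairson,KTU}. We show that, for the corresponding distribution on well-typed programs, it takes polynomial time on average.

Our upper bounds use both $\bot$ and the bound on the number of variables. For the pure calculus, and for the natural size, we prove only the lower bound.

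Section~\ref{sec:main} states the results. Sections~\ref{sec:monkey} and~\ref{sec:kernel} prove the two combinatorial theorems, and Section~\ref{sec:lambda} derives the results on the $\lambda$-calculus from them. Sections~\ref{sec:related} and~\ref{sec:concl} cover related work and open problems.

\section{Main Results}\label{sec:main}

We write $\#A$ for the cardinality of a set $A$, and $\log$ for the binary logarithm.

\subsection{Terms, Sizes and Families}

Types are given by $\tau::=\oo\mid\tau\to\tau$, with $\ord(\oo)=0$ and $\ord(\sigma\to\tau)=\max\{\ord(\sigma)+1,\ord(\tau)\}$. We fix a finite signature of constants, which may be empty. Each constant comes with a type scheme and has all instances of that scheme as its types. Constants have no reduction rules. We say that the signature \emph{contains $\bot$} if it has a constant $\bot$ of every type.

Terms are given by $t::=x\mid a\mid\lambda x.t\mid t\,t$, where $a$ is a constant, and are identified up to $\alpha$-equivalence. They carry no type annotations, since with unbounded types there would be infinitely many annotated terms of a given size. We write $\lu t$ for an abstraction whose variable is not used. The order of a typing derivation is the largest order of the type of a subterm, and $\ord(t)$ is the least order of a typing of $t$. By a subterm we always mean an occurrence. An \emph{argument} of $t$ is a subterm that is the right child of an application.

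The \emph{unit size} of a term is its number of nodes. This is the measure of~\cite{AKST}. The \emph{natural size} of a closed term is defined in the same way, except that a variable counts $i+1$ when $i$ abstractions lie strictly between it and its binder.

\begin{defi}[Families of Terms]
Let $k,\xi\ge2$.
\begin{itemize}
\item $\Lambda$ is the set of all closed typable terms, with the natural size.
\item $\Lambda^{[k]}$ is the set of closed terms that have a typing of order at most $k$ in which the whole term has a type of order less than $k$, with the natural size.
\item $\Lambda^{\xi}$ is the set of closed typable terms in which every subterm has at most $\xi$ free variables, with the unit size.
\end{itemize}
\end{defi}

The terms of $\Lambda^\xi$ are those that can be written with $\xi$ variable names besides $\ast$. So $\Lambda^\xi$ is the class of~\cite{AKST} with the annotations and both bounds on types deleted.

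For a family $\F$ we write $|t|$ for the size of $t$, $\F_n$ for the set of terms of size $n$, and $a_n=\#\F_n$. The symbols $\Pr_n$ and $\E_n$ refer to a term $t$ drawn uniformly from $\F_n$. Constants in the statements may depend on the family and the signature.

\subsection{The Main Results on the Length of $\beta$-Reductions}

\begin{thm}\label{thm:lower}
Let $\F$ be $\Lambda$ or $\Lambda^\xi$. There is $c>0$ such that, for all large $n$,
\[
\Pr\nolimits_n\bigl[\beta(t)\ge\tow(c\log n)\bigr]\ \ge\ 1-2^{-\sqrt n}.
\]
For $\F=\Lambda^{[k]}$ the same holds with $\exp_{k-1}(n^c)$ in place of $\tow(c\log n)$.
\end{thm}

The last sentence recovers the estimate of~\cite{AKST} for a fixed order, with no bound on arities or variables.

\begin{thm}\label{thm:upper}
Suppose that the signature contains $\bot$, and let $\F=\Lambda^\xi$. There are $c,C>0$ such that, with probability $1-O(1/n)$,
\[
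\tow(c\log n)\le\beta(t)\le\tow(C\log n)
\quad\text{and}\quad
c\log n\le\ord(t)\le C\log n .
\]
\end{thm}

Both theorems remain true for the terms of any one inhabited type, with the error probabilities multiplied by a constant (Remark~\ref{rem:type}).

\subsection{An Infinite Monkey Theorem for Typable Terms}

A term is \emph{neutral} for $\F$ if it is $I$, or $(\lu I)\,e$ for some $e\in\F$. A \emph{run} of a word is a maximal block of equal letters.

\begin{defi}[Admissible Family]
A set $\F$ of closed terms, with the unit size or the natural size, is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $\F$ has an injective encoding by words over a finite alphabet, under which a term of size $n$ with $p$ arguments becomes a word of length $n$ with at most $6p+5$ runs.
\item[(A2)] $I\in\F$. If $t,e\in\F$, then $\lu t\in\F$ and $(\lu t)\,e\in\F$.
\item[(A3)] $\F$ is closed under replacing an argument $u$ by $g\,u$ with $g$ neutral, and under replacing an argument of the form $I\,u$ by $u$.
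\end{itemize}
\end{defi}

\begin{thm}[Infinite Monkey Theorem for Typable Terms]\label{thm:monkey}
Let $\F$ be admissible. There is $c>0$ such that, for all large $n$, with probability at least $1-2^{-\sqrt n}$ the term $t$ contains every $e\in\F$ with $|e|\le c\log n$ as a subterm.
\end{thm}

The families $\Lambda$, $\Lambda^{[k]}$ and $\Lambda^\xi$ are admissible (Lemma~\ref{lem:adm}). The theorem does require variables to be either priced or limited in number, as the next statement shows.

\begin{prop}\label{prop:unit}
Let $e$ be a closed term with at least $16$ nodes. Among all closed typable terms of unit size $n$, the fraction that contain $e$ tends to $0$.
\end{prop}

\subsection{Kernels and Typical Complexity}

In this subsection the signature contains $\bot$ and $\F=\Lambda^\xi$.

\begin{defi}[Box, Part, Kernel]
A \emph{box} is a subterm of the form $\bx v=(\lu\bot)\,v$ with $v$ closed. We call $v$ its \emph{content}. The \emph{parts} of a closed term $t$ are $t$ itself and the contents of all its boxes. The \emph{kernel} $\ker v$ of a closed term $v$ is obtained by replacing each outermost box of $v$ by $\bot$.
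\end{defi}

Note that $t$ reduces to $\ker t$. A box with typable content has every type, so no type information crosses a box.

\begin{thm}[Small Kernel Theorem]\label{thm:kernel}
There are $\theta>1$ and $K$ such that, for all $n\ge2$ and $h\ge 1$:
\begin{enumerate}
\item $\E_n\bigl[\sum_{v}\theta^{|\ker v|}\bigr]\le 2n$, where $v$ ranges over the parts of $t$;
\item $\Pr_n\bigl[|\ker t|\ge h\bigr]\le K\theta^{-h}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:nf}
\leavevmode
\begin{enumerate}
\item There are $c,C,h_0>0$ such that, for all integers $h$ with $h_0\le h\le n/9$,
\[
2^{-Ch}\le\Pr\nolimits_n\bigl[\text{the normal form of $t$ has size at least }\tow(h)\bigr]\le2^{-ch}.
\]
\item There are constants $K'$ and $D$ with the following property. Fix a type $\tau$ and $n\ge5$, and draw $t$ uniformly from the terms of $\Lambda^\xi_n$ that have type $\tau$. With probability at least $1-K'\theta^{-h}$, the term $t$ reduces to a term of size less than $h$ that can be computed from $t$ in linear time. Conversely, each $e\in\Lambda^\xi$ of type $\tau$ with $|e|\le n-4$ is a reduct of $t$ with probability at least $D^{-|e|-2}$.
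\end{enumerate}
\end{cor}

For higher-order model checking, let the signature contain the tree constructors and $Y:(\alpha\to\alpha)\to\alpha$, and take $\tau=\oo$. Since $\beta$-equal terms generate the same tree, all but a fraction $K'\theta^{-h}$ of the inputs can be checked in time $O(n)$ plus an amount that depends only on $h$ and the property. On the other hand, a fraction $2^{-O(h)}$ of the inputs generate the same tree as the hardest term of size $h$. Taking $\tau=\oo\to\oo\to\oo$ gives the same conclusion for the evaluation of Boolean terms, the problem studied by Terui~\cite{Terui}.

Finally, add $\Let xuw$ to the syntax, as one node with two children, typed by the rules of Damas and Milner~\cite{DM}. Let $\mathrm{ML}^\xi$ be defined like $\Lambda^\xi$ for this language.

\begin{thm}\label{thm:ml}
There is a type inference algorithm, correct on all closed ML programs, whose running time $T$ on $\mathrm{ML}^\xi$ satisfies $\E_n[T^\varepsilon]=O(n)$ for some $\varepsilon>0$. That is, it runs in average polynomial time in the sense of Levin~\cite{Levin}.
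\end{thm}

\section{Proof of the Infinite Monkey Theorem (Theorem~\ref{thm:monkey})}\label{sec:monkey}

Inserting a neutral term at $j$ of the arguments of a term can be done in many ways, and increases the size by only $O(j)$. Terms that lack the inserted pattern must therefore be rare, provided that $a_n$ does not grow too fast. We first control the growth of $a_n$ roughly, by supermultiplicativity. This is enough for patterns of fixed size. From those we obtain a sharp control, which is enough for patterns of logarithmic size.

\subsection{Admissibility and Growth}

\begin{lem}\label{lem:adm}
$\Lambda$, $\Lambda^{[k]}$ and $\Lambda^\xi$ are admissible.
\end{lem}
\begin{proof}
(A1) A term with $p$ arguments has $p$ applications and $p+1$ leaves. For the natural size, use prefix notation and write the index $i$ as $S^i0$. The word splits into $2p+1$ segments. Each is a power of $\lambda$ followed by an application symbol, a constant or an index, and so has at most three runs. For $\Lambda^\xi$, write in prefix notation a representative that uses $\xi$ names and $\ast$. At most $p+1$ abstractions bind something. So all but $3p+2$ letters are $\lambda\ast$, and there are at most $6p+5$ runs.

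(A2), (A3) A neutral term has type $\tau\to\tau$ for every $\tau$, and any typing of $I\,u$ gives $u$ the type of $I\,u$. Hence all the operations preserve typability. They also preserve the bound on free variables, since $g\,u$ has the same free variables as $u$. In $\Lambda^{[k]}$, every argument has a type of order less than $k$, and so does every member of the family. The new subterms then receive types of order at most $k$. In $\lu t$ we give the unused variable the type $\oo$.
\end{proof}

Until Section~\ref{sec:unit}, $\F$ is an admissible family. In both size measures, $|I|=2$, $|\lu t|=|t|+1$ and $|(\lu t)\,e|=|t|+|e|+2$ for closed $t$ and $e$. Replacing a subterm $u$ by $g\,u$, with $g$ closed, adds $|g|+1$ to the size.

\begin{lem}\label{lem:growth}
We have $1\le a_n\le a_{n+1}$ for $n\ge2$, and $a_n=\kappa^{n+o(n)}$ for some real $\kappa>1$.
\end{lem}
\begin{proof}
By (A2), $a_2\ge1$, $a_n\le a_{n+1}$ and $a_ma_n\le a_{m+n+2}$. So $(a_{n-2})_{n\ge4}$ is positive and supermultiplicative. By Fekete's lemma, $a_n^{1/n}$ converges to $\kappa=\sup_n a_{n-2}^{1/n}$, which is finite by (A1). The terms $(\lu I)\,I$ and $\lu\lu\lu\lu I$ show that $a_6\ge2$, so $\kappa>1$.
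\end{proof}

\begin{lem}\label{lem:args}
There is $\delta>0$ such that $\Pr_n[t\text{ has fewer than }\delta n\text{ arguments}]\le2^{-\delta n}$ for all large $n$.
\end{lem}
\begin{proof}
Let $A$ be the size of the alphabet in (A1). The number of such terms is at most $\sum_{i\le6\delta n+5}\binom niA^i$. If $\delta$ is small and $n$ is large, this is at most $\kappa^{n/2}$. Now use Lemma~\ref{lem:growth}, decreasing $\delta$ if necessary.
\end{proof}

\subsection{Inserting Neutral Terms}

Let $g$ be neutral, and let $J$ be a set of $j$ arguments of $t\in\F_n$. Write $t^{g,J}$ for the result of replacing each $u\in J$ by $g\,u$. By (A3), $t^{g,J}\in\F_{n+j(|g|+1)}$. Let $N_g(t)$ be the number of arguments of $t$ that have the form $g\,u$.

\begin{lem}\label{lem:insert}
Every occurrence of $g$ in $t^{g,J}$ is one of the $j$ inserted copies or an unchanged subterm of $t$. Moreover, $N_g(t^{g,J})\le N_g(t)+j$.
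\end{lem}
\begin{proof}
Any other subterm of $t^{g,J}$ properly contains an inserted copy or is properly contained in one. It therefore has more or fewer nodes than $g$. For the second claim, consider an argument $g\,u$ of $t^{g,J}$. Either its function part is an inserted copy, or that part is unchanged and the node was already an argument of this form in $t$.
\end{proof}

\begin{lem}\label{lem:linear}
For each neutral $g$ there is $\eta>0$ such that $\Pr_n[N_g(t)<\eta n]\le2^{-\eta n}$ for all large $n$.
\end{lem}
\begin{proof}
Put $s=|g|+1$, $\eta=\delta/(32\kappa^s)$ and $j=\lceil\eta n\rceil$. Let $B$ be the set of $t\in\F_n$ that have at least $\delta n$ arguments and satisfy $N_g(t)<\eta n$. For $t\in B$ and large $n$, the number of ways to choose a set $J$ of $j$ arguments is at least
\[
(\delta n/j)^j\ge(\delta/2\eta)^j=(16\kappa^s)^j.
\]
The pair $(t,J)$ is determined by $t^{g,J}$ together with the set of inserted applications. By Lemma~\ref{lem:insert}, this set is a subset of the at most $2j$ arguments of the form $g\,u$. Hence
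\[
\#B\cdot(16\kappa^s)^j\le4^j\,a_{n+sj}.
\]
Lemma~\ref{lem:growth} gives $a_{n+sj}=\kappa^{sj}2^{o(n)}a_n$. So $\#B/a_n\le2^{-2\eta n+o(n)}$, and Lemma~\ref{lem:args} completes the proof.
\end{proof}

\begin{lem}[Ratio Bound]\label{lem:ratio}
There is $D\ge2$ such that $a_{n+i}\le D^ia_n$ for all $n\ge2$ and $i\ge0$.
\end{lem}
\begin{proof}
Take $\eta$ from Lemma~\ref{lem:linear} for $g=I$. For large $n$, at least half of the terms in $\F_{n+3}$ have at least $\eta n$ arguments of the form $I\,u$. Deleting the $I$ maps a term with a distinguished argument of this form injectively to a term of $\F_n$ with a distinguished argument. Therefore $\tfrac12\eta n\,a_{n+3}\le n\,a_n$. It follows that $a_{n+1}\le a_{n+3}\le(2/\eta)a_n$. Enlarge the constant to cover the small values of $n$.
\end{proof}

\begin{rem}\label{rem:type}
If $e\in\F$ has type $\tau$, then so does $(\lu e)\,w$ for every $w\in\F$, and this term reduces to $e$. For $n\ge|e|+4$, these terms make up at least a fraction $D^{-|e|-2}$ of $\F_n$. So restricting to the terms of type $\tau$ multiplies the probability of any event by at most $D^{|e|+2}$.
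\end{rem}

\subsection{Main Proof}

\begin{proof}[Proof of Theorem~\ref{thm:monkey}]
Choose $c>0$ with $D^{c\log n}\le n^{0.3}$, and put $j=\lceil n^{0.6}\rceil$. Fix $e\in\F$ with $|e|\le c\log n$, and let $g=(\lu I)\,e$. Each insertion of $g$ adds $s=|e|+5$ to the size.

Let $B$ be the set of $t\in\F_n$ that have at least $\delta n$ arguments and do not contain $e$. Such a term does not contain $g$ either. By Lemma~\ref{lem:insert}, the occurrences of $g$ in $t^{g,J}$ are then exactly the inserted ones. So the map $(t,J)\mapsto t^{g,J}$ is injective on the pairs with $t\in B$ and $\#J=j$. By Lemma~\ref{lem:ratio},
\[
\#B\cdot(\delta n/j)^j\le a_{n+sj}\le(D^5n^{0.3})^j\,a_n .
\]
Thus $\#B/a_n\le2^{-j}$ for all large $n$, uniformly in $e$. By (A1) there are only $n^{O(1)}$ choices of $e$. Together with Lemma~\ref{lem:args}, this bounds the probability that some $e$ is missing by $n^{O(1)}2^{-j}+2^{-\delta n}\le2^{-\sqrt n}$.
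\end{proof}

\subsection{Unpriced Variables}\label{sec:unit}

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
Let $b_n$ be the number of closed typable terms with $n$ nodes. The sequence is nondecreasing. For each permutation $\pi$, the term $\lambda x_1\cdots\lambda x_m.\,x_{\pi(1)}\cdots x_{\pi(m)}$ is typable and has $3m-1$ nodes. So $b_n\ge\lfloor n/3\rfloor!=n^{n/3-o(n)}$. The closed terms in which every leaf lies under fewer than $n^{1/4}$ abstractions number at most $3^n(n^{1/4}+O(1))^{(n+1)/2}=n^{n/8+o(n)}$. Hence, for large $n$, at least $b_n/2$ typable terms have a leaf $z$ under at least $n^{1/4}$ abstractions.

Replace $z$ by $(\lu z)(\lambda f.\,f\,y_1\cdots y_5)$, where the $y_i$ are any variables in scope at $z$. This preserves typability and adds $14$ nodes. The original term and the $y_i$ can be recovered from the result and the position of the change. So $(n+14)\,b_{n+14}\ge n^{5/4}b_n/2$, and $b_n/b_{n+14}\to0$.

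Now let $t$ contain $e$. Replace the leftmost occurrence of $e$ by a fresh variable, and abstract that variable at the root. This map is injective, preserves typability, and removes $|e|-2\ge14$ nodes. So at most $b_{n-14}=o(b_n)$ of the terms contain $e$.
\end{proof}

\section{Proof of the Small Kernel Theorem (Theorem~\ref{thm:kernel})}\label{sec:kernel}

In this section the signature contains $\bot$ and $\F=\Lambda^\xi$. A large kernel can be cut into pieces in many ways. We string the pieces along a single chain of nested boxes, so that one marked position suffices to find them all again. The Ratio Bound then limits the number of large kernels.

We use the following fact repeatedly. Replacing the content of a box in a term of $\F$ by any other term of $\F$ gives a term of $\F$, and does not change which of the subterms outside that content are boxes. We identify the nodes of $\ker v$ with the nodes of $v$ that are not strictly inside a box of $v$. An outermost box is thus a leaf of $\ker v$.

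\subsection{Cutting a Kernel}

Fix $t\in\F_n$, a part $v$ of $t$, and a set $J$ of $j\ge1$ nodes of $\ker v$. A \emph{fork} is a node of $\ker v$ with two children, each of which has a node of $J$ in its subtree. There are at most $j-1$ forks. Let $Q$ consist of the root of $v$, the nodes of $J$, the forks and the children of the forks. Then $m=\#Q\le4j$, and every node of $Q$ has a node of $J$ in its subtree.

The \emph{successors} of $q\in Q$ are the highest nodes of $Q$ strictly below $q$. If $q$ has two distinct successors, then their lowest common ancestor is a fork. That fork belongs to $Q$, so it is $q$. Hence a fork has its two children as successors, and every other node of $Q$ has at most one successor.

For $q\in Q$, let $t_q$ be the subterm at $q$. Let $\vec x_q$ list its $r_q\le\xi$ free variables in order of first occurrence. The \emph{stub} of $q$ is $s_q=\bot\,\vec x_q$. It has the same free variables as $t_q$, and it can be given any type, whatever the types of those variables. Let $u_q$ be $t_q$ with $t_{q'}$ replaced by $s_{q'}$ for each successor $q'$ of $q$. We define a context $P_q$ with one hole:
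\[
P_q=\begin{cases}
\bot\;(\lambda\vec x_q.u_q)\;\bx{[\,]}&\text{if $q$ has zero or two successors,}\\[2pt]
\lambda\vec x_q.u'_q&\text{if $q$ has exactly one successor $q'$,}
\end{cases}
\]
where $u'_q$ is $u_q$ with the stub $s_{q'}$ replaced by $s_{q'}\,\bx{[\,]}$. We call $\bx{[\,]}$ the \emph{link} of $P_q$.

\begin{exa}
Let $v=\lambda f.\lambda x.f(fx)$, and let $J$ consist of the node of $fx$. Then $Q$ has two elements, and their contexts are
\[
\lambda f.\lambda x.\,f\,(\bot\,f\,x\,\bx{[\,]})
\qquad\text{and}\qquad
\bot\,(\lambda f.\lambda x.fx)\,\bx{[\,]}.
\]
\end{exa}

\begin{lem}\label{lem:piece}
If $w\in\F$, then $P_q[w]\in\F$, and the link is the only box of $P_q[w]$ that properly contains this occurrence of $w$.
\end{lem}
\begin{proof}
Restrict a typing of $t$ to $t_q$. Give each stub, or the application $s_{q'}\bx w$, the type of the subterm that it replaces. This shows that $P_q[w]$ is typable. These replacements leave the free variables of every enclosing subterm unchanged. So $P_q[w]$ is closed, and each of its subterms has at most $\xi$ free variables.

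If $q$ has zero or two successors, the only subterm above the link is $P_q[w]$ itself. Its function part is an application, so it is not a box.

Suppose that $q$ has one successor $q'$. The subterms above the link are the application $s_{q'}\bx w$, the abstractions of $\lambda\vec x_q$, and subterms that come from proper ancestors of $q'$ in $t_q$. The first two kinds are not boxes. Assume that one of the third kind is a box. The link then lies in its content, because $\lu\bot$ contains no application. Its function part is the same as in $t$, and its content has the same free variables as in $t$. So that ancestor is a box in $t$ as well. This is impossible, since $q'$ is a node of $\ker v$.
\end{proof}

List $Q$ in preorder as $q_1,\dots,q_m$. Let $t'$ be the result of replacing $v$ in $t$ by
\[
v'=P_{q_1}\bigl[P_{q_2}[\cdots P_{q_m}[\bot]\cdots]\bigr].
\]
By Lemma~\ref{lem:piece}, $v'\in\F$. Since $v$ is $t$ or the content of a box, also $t'\in\F$.

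Each node of $v$ appears in exactly one $u_q$. In addition, $v'$ contains $m-1$ stubs of size at most $2\xi+1$, at most $\xi+6$ further nodes for each $q$, and the final $\bot$. Hence
\begin{equation}\label{eq:size}
n\le|t'|\le n+Lj,\qquad\text{where }L=4(3\xi+7).
\end{equation}

The \emph{record} of $(t,v,J)$ consists of three items:
\begin{itemize}
\item the term $t'$;
\item the position in $t'$ of the $\bot$ that fills the hole of $P_{q_m}$;
\item the plane tree that $Q$ forms under the successor relation, with each node $q$ labelled by $r_q$ and by whether $q\in J$.
\end{itemize}

\begin{lem}\label{lem:decode}
The record determines $(t,v,J)$.
\end{lem}
\begin{proof}
The plane tree gives $m$. By Lemma~\ref{lem:piece}, the $m$ innermost boxes around the recorded position are the links of $P_{q_m},\dots,P_{q_1}$. The term $v'$ is the content of the next enclosing box, or $t'$ itself if there is none. This determines $v'$, its position, and every $P_q$.

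The labelled tree tells us which form each $P_q$ has and how long the prefix $\lambda\vec x_q$ is. We can therefore read off $\lambda\vec x_q.u_q$. We can also locate the stubs in $u_q$. For a fork, they are the two children of the root of $u_q$. For a node with one successor, the stub is the function applied to the link.

Now work upwards from the leaves of the plane tree. Replace each stub $s_{q'}$ by $t_{q'}$, identifying the $i$-th variable of $\vec x_{q'}$ with the $i$-th argument of the stub. This rebuilds $v$ together with the nodes of $Q$, and the labels give $J$. Finally, $t$ is $t'$ with $v'$ replaced by $v$.
\end{proof}

\subsection{Main Proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(1)]
Let $j\ge1$. There are at most $4j\,(8(\xi+1))^{4j}$ labelled plane trees with at most $4j$ nodes. By \eqref{eq:size} and Lemma~\ref{lem:ratio}, the number of choices for $t'$ and a position in it is at most
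\[
\sum_{i=0}^{Lj}(n+i)\,a_{n+i}\le(Lj+1)^2D^{Lj}\,n\,a_n .
\]
By Lemma~\ref{lem:decode}, there is therefore a constant $M$, independent of $n$ and $j$, such that
\[
\sum_{t\in\F_n}\ \sum_{v\text{ part of }t}\binom{|\ker v|}{j}\le M^j\,n\,a_n .
\]
This holds for $j=0$ too, since a term has at most $n$ parts. Multiply by $(2M)^{-j}$ and sum over $j\ge0$. The binomial theorem gives the claim with $\theta=1+1/(2M)$.
\end{proof}

For (2) we must remove the factor $n$. We do so by showing that the outermost kernel can change places with the others.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(2)]
The \emph{owner} of a box $B$ in $t$ is the content of the smallest box that properly contains $B$, or $t$ itself if there is none. A part $v$ owns at most $|\ker v|$ boxes.

We define a map on the pairs $(t,B)$, where $t\in\F_n$ and $B$ is a box of $t$. If $B$ is an outermost box, the pair is fixed. Otherwise write $t=C_1[\bx{C_2[B]}]$, where the displayed box is outermost, and send the pair to
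\[
\bigl(C_2[\bx{C_1[B]}],\ B\bigr).
\]
The term $C_1[B]$ arises from $t$ by changing the content of a box. The new term arises from $C_2[B]$ in the same way. So the new term is in $\F_n$.

In the new term, $B$ is not outermost, and its owner is $C_1[B]$. The image therefore determines $C_1$ and $C_2$, and the map is injective. In both cases, the owner of $B$ in the image has kernel $\ker t$.

Apply Lemma~\ref{lem:linear} to $g=(\lu I)\bx I$. Distinct occurrences of $g$ contain distinct boxes. So, for large $n$, all but a fraction $2^{-\eta n}$ of the terms have at least $\eta n$ boxes. Let $X$ be the number of terms that have at least $\eta n$ boxes and satisfy $|\ker t|\ge h$. The injection and (1) give
\[
\eta n\,X\le\sum_{t\in\F_n}\ \sum_{v\,:\,|\ker v|\ge h}|\ker v|\le2n\,a_n\,\sup_{i\ge h}i\,\theta^{-i}.
\]
We may assume $h\le n$, so $2^{-\eta n}\le2^{-\eta h}$. The claim follows after decreasing $\theta$, which preserves (1), and choosing $K$ large enough to cover small $n$.
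\end{proof}

\section{Proofs of the Main Theorems on $\lambda$-calculus}\label{sec:lambda}

\subsection{Explosive Terms}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\tau_0=\oo$ and $\tau_{i+1}=\tau_i\to\tau_i$. The term $\two$ has type $\tau_i$ for every $i\ge2$. To type $E_h$, give its copies of $\two$ the types $\tau_{h+2},\dots,\tau_3$, and its copies of $I$ the types $\tau_2$ and $\tau_1$. Every subterm of $E_h$ has at most two free variables. Its size is at most $10h+5$ in either measure.

For $m\ge1$, the Church numeral $\overline m$ applied to $\two$ reduces to $\overline{2^m}$. So $E_h$ reduces to $I(I(\cdots(I\,I)\cdots))$ with $\tow(h)$ applications, and $\beta(E_h)\ge\tow(h)$. A term that contains $E_h$ has a reduction sequence at least as long. By Lemma~\ref{lem:adm} and Theorem~\ref{thm:monkey}, with probability at least $1-2^{-\sqrt n}$ the term $t$ contains $E_h$ for some $h=\Omega(\log n)$. This proves the first claim.

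For $\Lambda^{[k]}$ we use the terms $\mathit{Expl}^k_m$ of \cite[Section~4.3]{AKST}. It is shown there that $\mathit{Expl}^k_m$ is closed, has type $\oo\to\oo$ by a typing of order $k$, has $8m+8k-2$ nodes, and satisfies $\beta(\mathit{Expl}^k_m)\ge\exp_k(m)$. Its abstractions are nested at most four deep, so its natural size is $O(m)$ for fixed $k$. Theorem~\ref{thm:monkey} thus applies with $m=\lceil c\log n\rceil$ for a small $c>0$, and $\exp_k(m)\ge\exp_{k-1}(n^c)$.
\end{proof}

\subsection{The Upper Bound}

We use the following weak form of Beckmann's upper bound~\cite{Beckmann}, treating each occurrence of a constant as a separate free variable. There is an absolute constant $b$ such that every typable term $t$ with $n$ nodes satisfies
\begin{equation}\label{eq:beckmann}
\beta(t)\le\exp_{\ord(t)+b}(n).
\end{equation}
Let $s\ge1$ bound the number of arrows in the type scheme of any constant.

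\begin{lem}\label{lem:order}
A closed typable term with $h$ nodes has order at most $sh$. If $t\in\Lambda^\xi$ and $|\ker v|\le h$ for every part $v$ of $t$, then $\ord(t)\le sh+1$.
\end{lem}
\begin{proof}
The first claim is standard (see \cite[Section~1.3]{Nguyen}). The typing constraints of the term form a unification problem with at most $sh$ occurrences of arrows. Every arrow type that occurs in the most general solution is an instance of one of these occurrences. So no branch of a type has more than $sh$ arrows. Replace the remaining type variables by $\oo$.

For the second claim, type the kernel of each part separately, with order at most $sh$. Consider a box $\bx w$. Let $\tau$ be the type of the $\bot$ that replaces it in the kernel of its owner, and let $\sigma$ be the type of $\ker w$. Give $\lu\bot$ the type $\sigma\to\tau$, which has order at most $sh+1$. These choices together form a typing of $t$.
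\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $h=\lceil2\log n/\log\theta\rceil$. By Theorem~\ref{thm:kernel}(1) and Markov's inequality, the probability that some part has a kernel of size at least $h$ is at most $2n\theta^{-h}\le2/n$. Outside this event, Lemma~\ref{lem:order} gives $\ord(t)=O(\log n)$.

We have $n\le\tow(\ell)$ for an integer $\ell=o(\log n)$. So \eqref{eq:beckmann} gives
\[
\beta(t)\le\tow(\ord(t)+b+\ell).
\]
This proves the upper bound on $\beta(t)$. The lower bound on $\beta(t)$ is Theorem~\ref{thm:lower}. Combined with the displayed inequality, it gives the lower bound on $\ord(t)$.
\end{proof}

\subsection{Normal Forms and Model Checking}

\begin{proof}[Proof of Corollary~\ref{cor:nf}]
(1) The application $\two\cdots\two$ of $h$ copies has size $8h-1$, and its normal form is the numeral $\overline{\tow(h)}$. The lower bound follows from Remark~\ref{rem:type}.

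For the upper bound, let $i=|\ker t|$. The terms $t$ and $\ker t$ have the same normal form. By Lemma~\ref{lem:order} and \eqref{eq:beckmann}, $\beta(\ker t)\le\exp_{si+b}(i)$. A $\beta$-step at most squares the size, so the normal form has size less than $\tow(C'i)$ for some constant $C'$. A normal form of size at least $\tow(h)$ thus forces $|\ker t|\ge h/C'$. Now apply Theorem~\ref{thm:kernel}(2).

(2) The free variables of all subterms, and hence $\ker t$, can be computed bottom-up in linear time. Combine Theorem~\ref{thm:kernel}(2) with Remark~\ref{rem:type} for $e=\bot$. The converse is Remark~\ref{rem:type} for the given $e$.
\end{proof}

\subsection{ML Type Inference}

\begin{proof}[Proof of Theorem~\ref{thm:ml}]
We first check that Theorem~\ref{thm:kernel}(1) holds for $\mathrm{ML}^\xi$. Count the definition $u$ in $\Let xuw$ as an argument. A term with $p$ arguments still has $p$ binary nodes and $p+1$ leaves, so (A1) holds as before. In any environment, $u$ and $g\,u$ have the same types when $g$ is neutral. This gives (A3), and (A2) is clear. Lemmas~\ref{lem:growth}--\ref{lem:ratio} and their proofs then apply without change.

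In Section~\ref{sec:kernel}, a fork may now be a $\mathbf{let}$. We make one change: the prefix $\lambda x_1\cdots\lambda x_r$ of $P_q$ becomes
\[
\mathbf{let}\ x_1=\bot\ \mathbf{in}\ \cdots\ \mathbf{let}\ x_r=\bot\ \mathbf{in}.
\]
This gives each $x_i$ the scheme $\forall\alpha.\alpha$. Making the schemes in an environment more general preserves typability, and a $\mathbf{let}$ is never a box. So Lemmas~\ref{lem:piece} and~\ref{lem:decode} still hold. Only the constant $L$ changes.

The algorithm finds the boxes and infers a type for the kernel of each part separately. A box has every type if its content is typable, and no type otherwise. By induction on the nesting of boxes, $t$ is typable exactly when all these kernels are. In that case $t$ has the same principal type as $\ker t$.

A kernel of size $i$ is handled in time $2^{O(i)}$ by the usual method. Expand each $\Let xuw$ into $(\lu w[u/x])\,u$. This gives a $\mathbf{let}$-free term of size at most $4^i$ with the same types. Then apply unification, representing types as shared graphs.

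Thus $T\le n^d\sum_v2^{d|\ker v|}$ for some constant $d\ge1$ and all $n\ge2$. Choose $0<\gamma\le1/d$ with $2^{d\gamma}\le\theta$. Then $T^\gamma\le n\sum_v\theta^{|\ker v|}$, so $\E_n[T^\gamma]\le2n^2$. Jensen's inequality gives $\E_n[T^{\gamma/2}]\le\sqrt2\,n$.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Asada et al.~\cite{AKST}. We take from it the question, and the plan of proving a lower bound by finding an explosive subterm of logarithmic size. Their infinite monkey theorem concerns strongly connected regular tree grammars. Ours concerns families that satisfy a few closure properties and need not be regular.

Nakamura et al.~\cite{NAKST} showed that, under certain assumptions, model checking is $k$-EXPTIME-hard in the size of the automaton for almost every order-$k$ term without useless subterms. Corollary~\ref{cor:nf} is consistent with this, since it concerns the distribution in which useless subterms are allowed. McAllester~\cite{McAllester} explained the efficiency of ML type inference by assuming bounded order and arity. Theorem~\ref{thm:ml} makes no such assumption, but it depends on the distribution of the inputs.

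For untyped terms, David et al.~\cite{David} proved that almost every term is strongly normalizing and avoids any fixed closed subterm, when variables have size zero. Bendkowski et al.~\cite{BGLZ} proved the opposite for the natural size. Theorem~\ref{thm:monkey} and Proposition~\ref{prop:unit} show a similar contrast for typable terms. Typable terms have density zero among all terms in the natural size, so our results do not follow from the untyped ones. Counting and sampling typable terms is studied in~\cite{GL,BGT}.

Several of our counting arguments have ancestors elsewhere. Lemmas~\ref{lem:linear} and~\ref{lem:ratio} follow the route from a growth constant to a pattern theorem and then to a ratio estimate. That route is due to Kesten~\cite{Kesten} for self-avoiding walks, and Madras~\cite{Madras} adapted it to lattice clusters. McDiarmid, Steger and Welsh~\cite{MSW} use a similar insertion argument for planar graphs. Cutting at forks to control all moments is the idea behind the tree-graph inequalities of Aizenman and Newman~\cite{AN}. The exchange in the proof of Theorem~\ref{thm:kernel}(2) is in the spirit of the cycle lemma~\cite{DMo}.

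\section{Conclusion}\label{sec:concl}

Long reduction sequences are typical of simply typed terms without any bound on order, arity or variables, and their length is then non-elementary. With boundedly many variables and a constant of every type, the tower has height $\Theta(\log n)$. In that setting a typical term nevertheless has a small normal form, and it is easy to model check and to type.

We leave three problems open.
\begin{enumerate}
\item Does the upper bound $\tow(O(\log n))$ hold for the pure calculus, or for the natural size? Our proof needs a stub of bounded size at every type, and a way to close every subterm at bounded cost.
\item What is the typical value of $\beta(t)$ in the unit size when the number of variables is unbounded? Proposition~\ref{prop:unit} rules out closed explosive subterms but gives no upper bound.
\item What is the average-case complexity of higher-order model checking, for a fixed property, on terms without dead code?
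\end{enumerate}

\end{document}
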